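\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\bA}{\mathbb A}
\newcommand{\bB}{\mathbb B}
\newcommand{\mm}{\mathbf m}
\newcommand{\Uin}{U^{\rm in}}

\begin{document}

\title[Optimal hydrodynamic limit to rarefaction waves]{Global hydrodynamic limit of the Boltzmann equation to strong planar rarefaction waves in $\R^3$ with the optimal rate}
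\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the cutoff Boltzmann equation in $\R^3$, with any hard or soft potential, we justify the hydrodynamic limit to a planar rarefaction wave of arbitrary strength with the rate $\sqrt{\ep/t}$ for all $t>0$. The initial datum is a prepared planar Maxwellian plus a rough three dimensional perturbation. The perturbation need not decay, and its $L^2$-norm on balls of radius $r$ may grow like $r^a$ for any $a<\frac14$. We also show that no solution converges faster, that the result is false for $a>\frac14$, and that the $1/|x_1|$ tail of the planar datum is necessary.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}
We study the Boltzmann equation with Knudsen number $\ep>0$,
\begin{equation}\label{BE}
\pa_tF^\ep+v\cdot\nabla_xF^\ep=\frac1\ep Q(F^\ep,F^\ep),\qquad x,v\in\R^3,
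\end{equation}
where
\[
Q(F,G)=\int_{\R^3}\int_{\mathbb S^2}B\{F(v_*')G(v')-F(v_*)G(v)\}\,d\omega dv_*=Q_+(F,G)-Q_-(F,G),
\]
$v'=v-[(v-v_*)\cdot\omega]\omega$ and $v_*'=v+v_*-v'$. With $\vartheta$ the angle between $v-v_*$ and $\omega$, we assume
\[
B=|v-v_*|^\gamma b(\vartheta),\qquad -3<\gamma\le1,\qquad 0\le b(\vartheta)\le C|\cos\vartheta|,\qquad \int_{\mathbb S^2} b\,d\omega>0 .
\]

The limit $\ep\to0$ toward smooth Euler flows goes back to Nishida \cite{Nishida} and Caflisch \cite{Caflisch}. Guo, Jang and Jiang \cite{GJJ} treated it by the $L^2$--$L^\infty$ method of \cite{Guo10}. For rarefaction waves in one space dimension, Xin and Zeng \cite{XZ} obtained the rate $\ep^{1/5}$ and Li \cite{Li} the rate $\ep^{1/3}$, up to logarithms and away from $t=0$. The exponent $\frac13$ also appears for the Landau equation \cite{DYY}. Weak composite waves are treated in \cite{HWWY,CKK}. The large time stability of rarefaction waves was proved on $\R$ in \cite{LYYZ} and on $\R\times\mathbb T^2$ in \cite{WW}.

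In $\R^3$ the error of a planar approximation is not square integrable, and there is no transverse Poincar\'e inequality. Wang, Wang and Zhou \cite{WWZ} proved the limit in this setting by a Hilbert expansion and a localized $L^2$-estimate. They assume that the ratio of the end temperatures is less than $2$. For some $\eta<\frac1{100}$ they obtain the rate $\ep^{\eta-\zeta}|\ln\ep|$ on $\ep^\zeta\le t\le\ep^{-\eta}$, where $0<\zeta<\eta$.

By scaling, a limit that is uniform in time is a problem of large time decay. For the viscous Burgers equation the rate is $t^{-1/2}$ \cite{HN}. For weak waves of viscous systems, Szepessy and Zumbrun \cite{SZ} found error waves of mass $O(\ln t)$ and height $O(t^{-1/2}\ln t)$. Such waves are a main difficulty in the recent work of Duan, Huang, Li and Xu \cite{DHLX}. They prove the global stability in $\R^3$ of weak planar rarefaction waves of the Navier--Stokes--Fourier system, with rate $t^{-11/25}$, under weighted $H^3$ perturbations of zero mass. We shall cancel the logarithmic waves by the choice of the planar datum. This leads to a global result for \eqref{BE}, for waves of any strength and with the Burgers rate.

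\subsection{Planar rarefaction wave}
Let $\psi=(1,v,|v|^2/2)$. A \emph{state} is a vector $U=(\rho,\rho u,\frac12\rho|u|^2+\frac32\rho\theta)$ with $\rho,\theta>0$. Its Maxwellian is
\[
M_U=\rho(2\pi\theta)^{-3/2}e^{-|V|^2/2},\qquad V=(v-u)/\sqrt\theta .
\]
The planar Euler system is $U_t+\mathsf f(U)_{x_1}=0$ with $\mathsf f(U)=\int v_1\psi M_U\,dv$. Its characteristic speeds are $\lambda_1=u^1-c_s$, $\lambda_2=u^1$, $\lambda_3=u^1+c_s$, where $c_s=\sqrt{5\theta/3}$.

We fix two states $U_\pm$ joined by a 1-rarefaction wave; 3-waves follow by reflection. Thus $U_\pm=\mathsf U(w_\pm)$ with $w_-<w_+$, where along the curve $\mathsf U(w)$
\begin{equation}\label{curve}
\lambda_1=w,\qquad u^1+3c_s=\text{const},\qquad \theta\rho^{-2/3}=\text{const},\qquad u^2=u^3=0 .
\end{equation}
The largest temperature in the wave is $\theta_-$. Let $w^r(\xi)$ be the point of $[w_-,w_+]$ nearest to $\xi$. The wave and its Maxwellian are
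\[
U^r(t,x_1)=\mathsf U(w^r(x_1/t)),\qquad \mu=M_{U^r}.
\]
The region $w_-t<x_1<w_+t$ is called the fan.

\subsection{Main results}
Put $\|F\|_q=\sup_{x,v}e^{q|v|^2}|F|$. By a solution of \eqref{BE} we mean a mild solution such that $\|F^\ep(t)\|_{q'}$ is locally bounded in $t$ for some $q'>0$.

\begin{theorem}\label{main}
Let $-3<\gamma\le1$, and let the wave have any strength. Fix $0<q<q_0<\frac1{2\theta_-}$ and $0\le a<a'<\frac14$. There are constants $\delta_0,C>0$ and a smooth profile of states $\Uin$, with
\begin{equation}\label{tail}
|\Uin(y)-U_\pm|\le\frac C{1+|y|}\quad\text{for }\pm y\ge0,
\end{equation}
such that the following holds for all $\ep>0$ and $T\in[\ep,\infty]$. Suppose that
\[
F^\ep(0,x,v)=M_{\Uin(x_1/\ep)}(v)+R_0(x,v)\ge0,
\]
\begin{equation}\label{data}
\delta:=\|R_0\|_{q_0}+\sup_{\ep\le r\le T}\ \sup_{x_0,v\in\R^3}\frac{e^{q_0|v|^2}\|R_0(\cdot,v)\|_{L^2(B(x_0,r))}}{\ep^{3/2}(r/\ep)^a}\le\delta_0 .
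\end{equation}
Then \eqref{BE} has a unique solution $F^\ep\ge0$ on $[0,T)$, and
\begin{equation}\label{rate}
\|F^\ep(t)-\mu(t)\|_q\le C\sqrt{\frac{\ep}{\ep+t}},\qquad 0<t<T .
\end{equation}
If $F_*^\ep$ is the global planar solution given by $R_0=0$, then
\begin{equation}\label{stab}
\|F^\ep(t)-F_*^\ep(t)\|_q\le C\delta\Big(\frac{\ep}{\ep+t}\Big)^{\frac34-a'},\qquad 0\le t<T.
\end{equation}
\end{theorem}

\begin{theorem}[Optimality]\label{sharp}
Let $0<q<q_0<\frac1{2\theta_-}$.
\begin{enumerate}
\item There are $c,C>0$ such that every solution of \eqref{BE} on an interval $[t_1,2t_1]$ with $t_1\ge C\ep$ satisfies $\sup_{t_1\le t\le2t_1}\|F^\ep(t)-\mu(t)\|_q\ge c\sqrt{\ep/t_1}$.
\item Let $\Uin$ be measurable, with values in a compact set of states. If the datum $M_{\Uin(x_1/\ep)}$ has a global solution satisfying \eqref{rate} with some $C$, then for some $c>0$
\[
\int_{-L}^L|\Uin(y)-U_{\operatorname{sgn}y}|\,dy\ge c\ln L\quad\text{for all large }L.
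\]
In particular, \eqref{rate} cannot hold for all time for the Riemann datum.
\item Let $a>\frac14$, and let $\Uin$ be any smooth profile of states satisfying \eqref{tail}. For all $\delta_0,C>0$ there is a nonnegative datum satisfying \eqref{data} with $T=\infty$ which has no global solution satisfying \eqref{rate}.
\end{enumerate}
\end{theorem}

\begin{remark}
The height of $R_0$ need not tend to zero with $\ep$, and no regularity is required. Even for $T=\infty$, $R_0$ need not decay or be square integrable. For example, $a=\frac16$ allows bumps of width $\ep$ and fixed small height at all points $(0,\ep j^3,0)$, $j\in\mathbb Z$.
\end{remark}

Since $\delta\le C\|R_0\|_{q_0}(T/\ep)^{3/2-a}$, taking $a$ close to $\frac14$ gives a result for merely bounded perturbations.

\begin{corollary}\label{cor}
Let $\tau\ge0$ and $N>\frac54(1+\tau)$. There is a profile $\Uin$ such that, if $\|R_0\|_{q_0}=O(\ep^N)$ and $\ep$ is small, then \eqref{rate} holds for $0<t\le\ep^{-\tau}$.
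\end{corollary}

\begin{remark}
The remainders allowed in \cite{WWZ} satisfy $\|R_0\|_{q_0}=O(\ep^{3/2-6\eta})$ for some $q_0<\frac1{2\theta_-}$. So Corollary \ref{cor} applies to all of them with $\tau=\frac17$, and gives the rate $\ep^{(1-\zeta)/2}$ for $t\ge\ep^\zeta$. Our planar datum differs from theirs, whose layer of width $\ep^\eta$ is too wide for \eqref{rate}. We do not decide the endpoint $a=\frac14$, and we do not claim that the number $\frac54$ in the corollary is optimal.
\end{remark}

The proof rests on three points. First, dissipation in the fan emits entropy and sound waves of total mass $\sim\ln t$. We cancel them by an incoming wave of size $1/|x_1|$, a self-similar variant of the hyperbolic waves of \cite{HWWY}. The residual of the conservation laws then becomes integrable in space-time. An $L^1$-estimate shows that the planar remainder is a \emph{small} multiple of $t^{-1/2}$, whatever the wave strength. This estimate follows the scheme used for the fluid system in \cite{DHLX}: derivative and quadratic corrections of the characteristic variables, exponential weights, a Glimm--Bony functional and Nash's inequality.

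Second, because of this smallness and the sign of the wave (cf.\ \cite{CC}), the localized $L^2$-norm of a three dimensional perturbation grows at most like an arbitrarily small power of $t$. Each difference over one mean free path gains a factor $t^{-1/2}$. This gives decay in $L^\infty$ without any regularity.

Third, our velocity weight follows the local temperature for $|v|\le2\ln t$, and is a Gaussian independent of $x$ for large $|v|$. Its logarithm is concave in $|v|^2$, so Grad's estimates apply for any ratio of temperatures. Soft potentials are handled by letting the Gaussian exponent decrease in time, as in \cite{DYZ}.

Section \ref{s2} collects facts on the collision operator, and Section \ref{s3} constructs the approximate solution. Theorems \ref{main} and \ref{sharp} are proved in Sections \ref{s4} and \ref{s5}.

\smallskip
\noindent{\bf Notations.} We write $\la F,G\ra=\int FG\,dv$, $\la z\ra=(1+|z|^2)^{1/2}$, $\nu=\la v\ra^\gamma$, $|g|_\nu^2=\la\nu g,g\ra$ and $\|g\|_\nu^2=\int|g|_\nu^2dx$. The norm $\|\cdot\|$ is that of $L^2_x$ or $L^2_{x,v}$. After the change of variables $(t,x)\mapsto(t/\ep,x/\ep)$ \emph{we take $\ep=1$ from now on}.

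\section{Preliminaries}\label{s2}

Let $\cQ(F,G)=Q(F,G)+Q(G,F)$, so that $\la\psi,\cQ(F,G)\ra=0$. Define
\[
\cL_UR=\cQ(M_U,R)=-\nu_UR+\cK_UR,\qquad \cP_UR=\pa_UM_U\,\la\psi,R\ra ,
\]
where $\nu_U=\iint BM_U(v_*)\,d\omega dv_*\simeq\nu$. We often omit $U$, which always stays in a compact set of states. The operator $\mathbf L=-M^{-1/2}\cL M^{1/2}$ is symmetric, and $\mathbf P=M^{-1/2}\cP M^{1/2}$ is the orthogonal projection onto its kernel. We have (see \cite{Guo03,GJJ})
\begin{equation}\label{coer}
\la\mathbf Lg,g\ra\ge c_0|g^\perp|_\nu^2,\qquad g^\perp=g-\mathbf Pg .
\end{equation}

\begin{lemma}[{\cite[Section 2]{DHWY}}]\label{grad}
For $c>0$, Grad's operator
\[
K_ch=\iint Be^{-c|v_*|^2}\big\{e^{-c|v_*'|^2}h(v')+e^{-c|v'|^2}h(v_*')+e^{-c|v|^2}h(v_*)\big\}d\omega dv_*
\]
has a kernel $\mathbf k_c(v,v_*)\ge0$ with
\[
\mathbf k_c\le C\big(|v-v_*|^\gamma+|v-v_*|^{\frac{\gamma-3}2}\big)e^{-|v-v_*|^2/C},\qquad \int\mathbf k_c\,dv_*\le C\nu(v)\la v\ra^{-1}.
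\]
\end{lemma}

Consequently, for every $\kappa>0$ there are $N$ and a splitting into nonnegative kernels
\begin{equation}\label{split}
\mathbf k_c=\mathbf k'+\mathbf k'',\qquad \mathbf k'\le N\mathbf 1_{\{|v|,|v_*|\le N\}},\qquad\int\mathbf k''dv_*\le\kappa\nu(v).
\end{equation}
The next two lemmas are proved in the Appendix.

\begin{lemma}\label{weight}
Let $W=e^{\Phi(|v|^2)}$, where $\Phi$ is concave, $\Phi(0)=0$ and $0<2c\le\Phi'\le\frac1{2\theta}-2c$. Then
\begin{align}
W|\cK_UR|&\le CK_c(W|R|),\label{WK}\\
W|Q_\pm(F,G)|&\le\iint Be^{-c|v_*|^2}\big\{|WF|(v_*')|WG|(v')+|WF|(v_*)|WG|(v)\big\}d\omega dv_* .\label{WQ}
\end{align}
\end{lemma}

Call $\zeta(U,v)$ \emph{tame} if it is smooth in $U$ and $|\pa_U^k\zeta|\le C_{k,\kappa}e^{\kappa|v|^2}$ for all $k\ge0$ and $\kappa>0$, locally uniformly in $U$.

\begin{lemma}\label{inverse}
If $\zeta$ is tame and $\cP(\zeta M)=0$, there is a unique tame $\tilde\zeta$ with $\cL(\tilde\zeta M)=\zeta M$ and $\cP(\tilde\zeta M)=0$. We write $\tilde\zeta M=\cL^{-1}(\zeta M)$.
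\end{lemma}

Let $\zeta$ be tame, and let $R,F,G$ have Gaussian decay. The change of variables $(v,v_*)\mapsto(v',v_*')$ gives $\la\zeta,\cL R\ra=\la M^{-1}\cL(\zeta M),R\ra$ and
\begin{equation}\label{weak}
|\la\zeta,Q(F,G)\ra|\le C_\kappa\iint|v-v_*|^\gamma e^{\kappa(|v|^2+|v_*|^2)}|F(v_*)||G(v)|\,dv_*dv .
\end{equation}
In particular,
\begin{equation}\label{weak2}
|\la\zeta,\cQ(F,G)\ra|\le C\|F\|_q|G|_*,\qquad |G|_*:=\int e^{q|v|^2/4}|G|\,dv .
\end{equation}

Define $\bA=\mathsf f'(U)$ and
\[
\Psi=M^{-1}\cL^{-1}(I-\cP)(v_1\psi M),\qquad \mathbb G=\cL^{-1}(I-\cP)(v_1\pa_UM),\qquad \bB=-\la v_1\psi,\mathbb G\ra .
\]
Thus $\bB$ is the Navier--Stokes viscosity matrix. With $\phi=\la\psi,R\ra$, the symmetry of $\cL$ gives
\begin{equation}\label{CE}
\la\Psi,\cL R\ra=\la v_1\psi,R\ra-\bA\phi,\qquad\la\Psi,\cP R\ra=0,\qquad\la v_1\Psi,\cP R\ra=-\bB\phi .
\end{equation}
For functions invariant under rotations about the $v_1$-axis we drop the two transverse momenta, which vanish. Then $\bA$ has the simple eigenvalues $\lambda_1<\lambda_2<\lambda_3$. Along $\mathsf U(w)$ choose smooth dual bases $r_j,l_j$ of right and left eigenvectors, with $r_1=\mathsf U'$. Then
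\begin{equation}\label{dpos}
d_j:=l_j\bB r_j>0 .
\end{equation}
Indeed, $\cP v_1\cP$ is symmetric in $L^2(M^{-1}dv)$, so $\pa_UM\,r_j$ is a positive multiple of $(l_j\psi)M$. Hence $d_j$ is a positive multiple of $-\la h/M,\cL^{-1}h\ra$, where $h=(v_1-\lambda_j)(l_j\psi)M\ne0$.

\section{Estimates on the approximate solution}\label{s3}

In this section $x=x_1$ and $t$ is large. Put
\[
\xi=\frac xt,\qquad\eta_\pm=\frac{x-w_\pm t}{\sqrt t},\qquad\varpi=\la\eta_-\ra^{-1}+\la\eta_+\ra^{-1}.
\]
Then $ct^{-1/2}\le\la\xi\ra\varpi\le C$ and $\|\varpi\|\le Ct^{1/4}$. We write $f\preceq h$ if $|\pa_x^kf|\le C_kt^{-k/2}h$ for all $k\ge0$. We call $f$ \emph{negligible} if $f\preceq t^{-2}\varpi^2\ln^2t$.

\begin{lemma}\label{profile}
There are smooth functions $w(t,x)\in[w_-,w_+]$ and $\bar U=\mathsf U(w)+U^1$ with $w_x\ge0$ and
\begin{gather}
|w-w^r(\xi)|\le Ct^{-\frac12}\varpi,\qquad w_x\preceq t^{-1}\la\xi\ra^{-2},\qquad w_{xx},\ w_t+ww_x\preceq t^{-\frac32}\varpi^2,\label{w}\\
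U^1\preceq t^{-1}\la\xi\ra^{-1}\ln t,\qquad\nabla_{t,x}U^1\preceq t^{-\frac32}\varpi\la\xi\ra^{-1}\ln t,\label{U1}
\end{gather}
such that $\mathsf n:=\bar U_t+\mathsf f(\bar U)_x-(\bB(\bar U)\bar U_x)_x$ is negligible.
\end{lemma}

\begin{proof}
\emph{Step 1: the edges of the fan.} For $d=d_1(w_\pm)$ let
\[
\Theta_\pm(y)=2d\,e^{-y^2/4d}\Big/\int_y^\infty e^{-z^2/4d}dz .
\]
This function is increasing. As $y\to-\infty$, it and its derivatives have Gaussian decay. As $y\to+\infty$ it equals $y+2d/y+O(y^{-3})$, and this expansion may be differentiated. By the Hopf--Cole formula, $w^\pm=w_\pm\mp t^{-1/2}\Theta_\pm(\mp\eta_\pm)$ solves $w_t+ww_x=d_1(w_\pm)w_{xx}$. Set $w=\zeta(\xi)w^-+(1-\zeta(\xi))w^+$, where $\zeta$ passes smoothly from $1$ to $0$ in the middle third of $[w_-,w_+]$.

In that third $w=\xi+t^{-1}p(\xi)+O(t^{-2})$ with $p$ smooth, and each derivative gains $t^{-1}$. Since $(t^{-1}p)_t+(\xi t^{-1}p)_x=0$, we get $w_t+ww_x,\ w_{xx}\preceq t^{-3}$ and $w_x>0$ there. Elsewhere $w=w^\pm$, with $d_1(w)-d_1(w_\pm)\preceq t^{-1/2}\la\eta_\pm\ra$ and $w_{xx}\preceq t^{-3/2}\la\eta_\pm\ra^{-3}$. This proves \eqref{w}, and shows that $w_t+ww_x-d_1(w)w_{xx}$ is negligible. In the fan we also have
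\begin{equation}\label{infan}
w-\xi\preceq t^{-1/2}\varpi,\qquad (w-\xi)_x\preceq t^{-1}\varpi^2 .
\end{equation}

\emph{Step 2: the correction.} Regard $\bA,\bB$ as functions of the parameter $s\in[w_-,w_+]$ of the curve. The matrix $\bA(s)-s$ is invertible on the span of $r_2,r_3$, and all inverses below are taken on this span. Let $P=(\bA-s)^{-1}(\bB r_1-d_1r_1)$. Find $Y(s)$ in this span and a scalar $e(s)$ with
\[
Y'+er_1=(d_1r_1)',\qquad Y(w_+)=0 .
\]
Applying $l_2,l_3$ gives a linear differential system for $Y$, and applying $l_1$ then defines $e$. Put
\[
Z_1(s)=(\bA(s)-s)^{-1}Y(s),\qquad Z_0(s)=(\bA(w_-)-s)^{-1}Y(w_-),
\]
the latter for $s<\lambda_2(U_-)$. Let $\iota$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Define $U^1=P(w)w_x+Z$, where
\[
Z=\frac1t\big\{Z_1(\xi)+(er_1)(\xi)\ln t\big\}\iota(\eta_-)\iota(-\eta_+)+\frac1tZ_0(\xi)\big(1-\iota(\eta_-)\big).
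\]
The last term is the incoming wave. As $Z_0(w_-)=Z_1(w_-)$ and $Z_1(w_+)=0$, for $|\eta_\pm|\le1$ we have
\begin{equation}\label{edge}
Z=\frac1tZ_1(w_\pm)+\frac{\ln t}t(er_1)(w_\pm)\,\iota(\mp\eta_\pm)+O(t^{-\frac32}\ln t),
\end{equation}
and each $(t,x)$-derivative of the error gains $t^{-1/2}$. Elsewhere each derivative of $Z$ gains $t^{-1}\la\xi\ra^{-1}$. Hence \eqref{U1} holds, and $U^1_{xx}$ is negligible.

\emph{Step 3: the residual.} By these bounds, the terms of $\mathsf n$ that are quadratic in $U^1$ are negligible, and so are the viscous terms containing $U^1$. Moreover,
\[
(Pw_x)_t+(\bA Pw_x)_x=\big((\bA-w)Pw_x\big)_x+\big(P(w_t+ww_x)\big)_x ,
\]
and the last term is negligible. Therefore, up to negligible terms,
\begin{equation}\label{left}
\mathsf n=Z_t+(\bA(w)Z)_x-(d_1r_1)'(w)w_x^2 .
\end{equation}
If $\eta_-\ge1$ and $\eta_+\le-1$, then $Z_t+(\bA(\xi)Z)_x=t^{-2}(Y'+er_1)(\xi)$, so \eqref{left} is negligible by \eqref{infan}. Outside the fan $Z_t+\bA(w_\pm)Z_x=0$, and $\sqrt t\,(w-w_\pm)$ has Gaussian decay in $\eta_\pm$. So \eqref{left} is negligible there too. For $|\eta_\pm|\le1$ use \eqref{edge}, together with $\bA(w)-\bA(w_\pm)\preceq t^{-1/2}$, $\bA r_1=\lambda_1r_1$ and $(\pa_t+w_\pm\pa_x)\eta_\pm=-\eta_\pm/2t$.
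\end{proof}

From now on $M,\cL,\cP,\Psi,\rho,u,\theta,V$ refer to $\bar U$, unless stated otherwise. Put
\[
\bar G=\mathbb G\,\bar U_x,\qquad\cR=(\pa_t+v_1\pa_x)(M+\bar G)-Q(M+\bar G,M+\bar G).
\]
Then $\la\psi,\cR\ra=\mathsf n$ and $(I-\cP)\cR=(I-\cP)(\pa_t+v_1\pa_x)\bar G-Q(\bar G,\bar G)$. By Lemmas \ref{weight}, \ref{inverse} and \ref{profile}, the following bounds hold with an extra factor $e^{\kappa|v|^2}M$ on the right, for any $\kappa>0$:
\begin{equation}\label{res}
\nabla_{t,x}M,\ \bar G\preceq t^{-1}\la\xi\ra^{-2},\qquad(I-\cP)\cR\preceq t^{-\frac32}\varpi\la\xi\ra^{-1},\qquad\cP\cR\preceq t^{-2}\varpi^2\ln^2t .
\end{equation}

\section{Proof of the main theorem}\label{s4}

We work with $x\in\R^n$, $n\in\{1,3\}$, and $T_0\le t\le T<\infty$. The initial time $T_0$ is large. Until it is fixed in Section \ref{s45}, constants do not depend on $T_0$ or $T$. Choose $\sigma\in(\frac23,1)$ with $\sigma>2q_0\theta_-$, and set
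\begin{equation}\label{W}
W=\min\{W_1,W_2\},\qquad W_1=e^{\sigma|v|^2/2\theta},\qquad W_2=\exp\Big\{\Big(q+\frac1{\ln t}\Big)|v|^2+\ln^3t\Big\}.
\end{equation}
Then $W\ge e^{q|v|^2}$. Also $W=W_1$ for $|v|\le2\ln t$, and $W=W_2$ for $|v|\ge\ln^2t$. Lemma \ref{weight} applies to $W$, $W^{3/4}$ and $W_1$, with one $c$ for all $(t,x)$.

Let $\varphi(t,x)>0$ satisfy $|\pa_t\ln\varphi|+|\nabla_x\ln\varphi|\le2/t$, and define
\[
|R|_\infty=\sup_{x,v}W|R|,\qquad|R|_2=\sup_v\|\varphi WR\|_{L^2_x}.
\]
Bounded translations in $x$ change these norms by bounded factors. By \eqref{WQ} and Minkowski's inequality,
\begin{equation}\label{bil}
|\nu^{-1}\cQ(F,G)|_p\le C|F|_\infty|G|_p,\qquad p=2,\infty .
\end{equation}
We first study the linear equation
\begin{equation}\label{lin}
\pa_tR+v\cdot\nabla_xR=\cL R+S,
\end{equation}
assuming that the norms of $R$ and $S$ that occur are bounded on $[T_0,T]$.

\subsection{Localized $L^2$-estimate}
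Let $\chi=\chi_0(v/\ln t)$, where $0\le\chi_0\le1$ is smooth, equals $1$ for $|v|\le1$ and vanishes for $|v|\ge2$. Put
\[
g=\varphi\chi\sqrt{\theta/M}\,R,\qquad\mathbf Pg=\Big(\mathsf a+\mathsf b\cdot V+\mathsf c\,\frac{|V|^2-3}{\sqrt6}\Big)\sqrt{M/\rho},\qquad\mm[R]=(\mathsf a,\mathsf b,\mathsf c).
\]
With $J=(1-\Delta)^{-1}$ and $\Lambda=\nabla J^{1/2}$, the dissipation is
\[
\cD[R]=\|g^\perp\|_\nu^2+\|\Lambda\mm\|^2 .
\]

\begin{lemma}\label{L2}
Let $S=S_0+S_1$ with $\la\psi,S_0\ra=0$, let $0<\kappa<1$, and let $T_0$ be large depending on $\kappa$. There is a functional $\cE=\cE[R]$ with $\frac34\|g\|^2\le\cE\le\frac54\|g\|^2$ and
\begin{align}
\cE'+c_\kappa\cD\le{}&\iint\Big(\frac\kappa t+2\pa_t\ln\varphi+C|\nabla\ln\varphi|\Big)g^2\,dvdx\nonumber\\
&+C_\kappa\big\{|\nu^{-1}S_0|_2^2+t|\nu^{-1}S_1|_2^2+t^{-2}|R|_2^2\big\}.\label{energy}
\end{align}
\end{lemma}

\begin{proof}
\emph{Step 1: the cutoff.} With $\Omega=(\pa_t+v\cdot\nabla)\ln(\varphi\sqrt{\theta/M})$,
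\begin{gather}
(\pa_t+v\cdot\nabla)g+\mathbf Lg=\Omega g+\varphi\chi\sqrt{\theta/M}\,S+\mathsf e,\label{geq}\\
\mathsf e=\varphi\sqrt{\theta/M}\big\{\chi_tR+\chi\cK((1-\chi)R)-(1-\chi)\cK(\chi R)\big\}.\nonumber
\end{gather}
Since $\sigma>\frac23$, we have $M^{-1/2}\le CW_1^{3/4}e^{-c|v|^2}$. On $|v|\ge\ln t$ both $W^{-1/4}$ and $W_1^{-1/4}$ are at most $e^{-c\ln^2t}$. Use \eqref{WK} with $W^{3/4}$ for the second term of $\mathsf e$, and with $W_1$ for the third. This gives
\begin{equation}\label{e}
\|\mathsf e\|\le t^{-10}|R|_2 .
\end{equation}

\emph{Step 2: the sign of the wave.} Multiply \eqref{geq} by $2g$ and use \eqref{coer}. The term $S_1$ contributes at most $C|\nu^{-1}S_1|_2\|g\|$. In the pairing of $S_0$ with $\mathbf Pg$ we may replace $\chi$ by $\chi-1$. So $S_0$ contributes at most $C|\nu^{-1}S_0|_2(\|g^\perp\|_\nu+t^{-10}\|g\|)$.

In $2\iint\Omega g^2$ we keep the term $2\pa_t\ln\varphi$. The rest of $\Omega$ is $O(t^{-1}\la v\ra^3)$, and there we replace $g^2$ by $(\mathbf Pg)^2$ at the cost $Ct^{-1}\ln^5t\,\|g\|\|g^\perp\|_\nu$. The term $v\cdot\nabla\ln\varphi$ then gives $C\iint|\nabla\ln\varphi|g^2$. Let $k_0=\sqrt{5/3}$. Along \eqref{curve} we have $du^1=\frac34dw$, $d\ln\rho=-du^1/c_s$ and $d\ln\theta=\frac23d\ln\rho$. Hence, by Lemma \ref{profile},
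\[
(\pa_t+v\cdot\nabla)\ln\frac M\theta=\frac{3w_{x_1}}4\,p_0(V)+O(t^{-\frac32}\ln t\,\la v\ra^3),\qquad p_0=\frac{V_1+k_0}{k_0}\Big(k_0V_1-\frac{|V|^2-2}3\Big).
\]
A computation of Gaussian moments gives
\[
\la p_0,(\mathbf Pg)^2\ra=\frac23\Big(\mathsf a+\frac{\mathsf b_1}{k_0}\Big)^2+\Big(\sqrt{\tfrac23}\,\mathsf c-\frac{\mathsf b_1}{k_0}\Big)^2+\mathsf b_1^2\ge0 .
\]
As $w_{x_1}\ge0$, this term has the good sign. By Young's inequality, \eqref{energy} holds with $\|g\|^2$, $c_0\|g^\perp\|_\nu^2$ and $\kappa/2$ in place of $\cE$, $c_\kappa\cD$ and $\kappa$.

\emph{Step 3: the macroscopic part.} We use the thirteen moments, as in \cite{Kawashima}. For a polynomial $p$ let $g_p=\la g,p(V)\sqrt{M/\rho}\ra$. Let $\mathsf A$ and $\mathsf B$ correspond to $V(|V|^2-5)/\sqrt6$ and $V\otimes V-\frac13|V|^2I$. They are moments of $g^\perp$. With $d_t=\pa_t+u\cdot\nabla$, equation \eqref{geq} gives
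\[
d_tg_p+\sqrt\theta\,\nabla\cdot g_{Vp}=\mathsf r_p,\qquad\|\mathsf r_p\|\le C\mathsf r,\quad \mathsf r:=\|g^\perp\|_\nu+|\nu^{-1}S|_2+t^{-1}|R|_2 .
\]
Up to the $\mathsf r_p$ and to $\sqrt\theta$ times first derivatives of moments of $g^\perp$, this reads
\begin{gather*}
d_t\mathsf a=-\sqrt\theta\,\nabla\cdot\mathsf b,\qquad d_t\mathsf b=-\sqrt\theta\,\nabla\big(\mathsf a+\sqrt{2/3}\,\mathsf c\big),\qquad d_t\mathsf c=-\sqrt{2\theta/3}\,\nabla\cdot\mathsf b,\\
d_t\mathsf A=-\tfrac53\sqrt\theta\,\nabla\mathsf c,\qquad d_t\mathsf B=-\sqrt\theta\big(\nabla\mathsf b+\nabla\mathsf b^T-\tfrac23(\nabla\cdot\mathsf b)I\big).
\end{gather*}
The convolution kernel of $\Lambda$, multiplied by $|x|$, is integrable. So for Lipschitz $s$ we have $\|[\Lambda,s]\|_{L^2\to L^2}\le C\|\nabla s\|_{L^\infty}$, and hence
\[
\int s\,\pa_if\,\pa_jJh=\int s\,\Lambda_if\,\Lambda_jh=\int s\,\Lambda_jf\,\Lambda_ih\quad\text{up to }O(\|\nabla s\|_{L^\infty}\|f\|\|h\|).
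\]
Apply this with $s=u^i$ and $s=\sqrt\theta$, whose gradients are $O(1/t)$. The terms with $u\cdot\nabla$ cancel. Up to errors $C\mathsf r\sqrt{\cD}+Ct^{-1}\|g\|^2$, we obtain
\begin{gather*}
\frac d{dt}\int\mathsf A\cdot\nabla J\mathsf c\le-c\|\Lambda\mathsf c\|^2,\qquad\frac d{dt}\int\mathsf B:\nabla J\mathsf b\le-c\|\Lambda\mathsf b\|^2,\\
\frac d{dt}\int\mathsf b\cdot\nabla J\mathsf a\le-c\|\Lambda\mathsf a\|^2+C\|\Lambda(\mathsf b,\mathsf c)\|^2 .
\end{gather*}
A linear combination $\mathcal I$ of these three integrals satisfies $|\mathcal I|\le C\|g\|^2$ and $\mathcal I'+c\|\Lambda\mm\|^2\le C\mathsf r^2+Ct^{-1}\|g\|^2$. Take $\cE=\|g\|^2+\kappa'\mathcal I$, with $\kappa'$ a small multiple of $\kappa$.
\end{proof}

Since $\nu\ge c\ln^{-3}t$ on the support of $g$,
\begin{equation}\label{soft}
\la g,g\ra\le2|\mm|^2+C\ln^3t\,|g^\perp|_\nu^2 .
\end{equation}
Let $D_i$ be either $\pa_{x_i}$ or the unit difference $D_if=f(\cdot+e_i)-f$. In both cases $\|J^{1/2}D_if\|\le\|\Lambda f\|$ and $\|\mm[D_iR]-D_i\mm[R]\|\le Ct^{-1}|R|_2$. As $\|f\|^2=\|\Lambda f\|^2+\|J^{1/2}f\|^2$, we deduce
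\begin{equation}\label{link}
\cE[D_iR]\le C\ln^3t\ \cD[D_iR]+C\cD[R]+Ct^{-2}|R|_2^2 .
\end{equation}

\subsection{Weighted $L^\infty$-estimate}
Put $[R]_2=\|g\|$ and $[R]_\infty=\sup_{y,v}\|R(\cdot,v)\|_{L^2(y+[0,1]^n)}$.

\begin{lemma}\label{Linf}
For $p=2,\infty$ and $|\beta|\le5$, solutions of \eqref{lin} satisfy
\[
\sup_{[T_0,T]}t^\beta|R|_p\le CT_0^\beta|R(T_0)|_p+C\sup_{[T_0,T]}t^\beta\big(|\nu^{-1}S|_p+[R]_p\big).
\]
\end{lemma}

\begin{proof}
Let $h=t^\beta\varphi WR$, with $\varphi=1$ if $p=\infty$. Then $(\pa_t+v\cdot\nabla+\tilde\nu)h=t^\beta\varphi W(\cK R+S)$, where, almost everywhere along characteristics,
\begin{equation}\label{nu}
\tilde\nu:=\nu_{\bar U}-(\pa_t+v\cdot\nabla)\ln(t^\beta\varphi W)\ge c\nu+\frac{|v|^2}{2t\ln^2t}.
\end{equation}
Indeed, for $|v|\le\ln^3t$ the logarithmic derivative is $O(t^{-1}\ln^9t)$, while $\nu\ge c\ln^{-9}t$. For $|v|\ge\ln^3t$ it is at most $-|v|^2/(t\ln^2t)+C|v|/t$.

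Let $X$ be the left side of the claim, and $Y$ the sum of the terms with $R(T_0)$ and $S$. Duhamel's formula, \eqref{WK} and \eqref{split} give
\begin{equation}\label{duh}
|h(t,x,v)|\le h_1+C_N\int_{T_0}^te^{-c_N(t-s)}\int_{|v_*|\le N}|h(s,x-(t-s)v,v_*)|\,dv_*ds,
\end{equation}
where $\sup_{t,v}\|h_1\|_{L^p_x}\le C(Y+\kappa X)$. Fix $\kappa$ with $C\kappa\le\frac14$. If $p=2$, the last term of \eqref{duh} has $L^2_x$-norm at most $C_N\sup s^\beta\|g(s)\|$, and we are done.

If $p=\infty$, we follow \cite{Guo10} and insert \eqref{duh} into itself, the second time with parameters $\kappa',N'$. The new $h_1$ contributes $C_N(Y+\kappa'X)$. What remains is an integral of
\[
e^{-c_{N,N'}(t-s')}\big|h\big(s',x-(t-s)v-(s-s')v_*,v_{**}\big)\big|
\]
over $s'<s<t$, $|v_*|\le N$ and $|v_{**}|\le N'$. The part $s-s'\le\kappa''$ is at most $C_{N,N'}\kappa''X$. In the other part, the integral in $v_*$ is controlled by an average of $|h(s',\cdot,v_{**})|$ over a ball in $\R^n$ of radius at least $N\kappa''$. This average is at most $C_{N,N',\kappa''}(s')^\beta[R(s')]_\infty$. Choose $\kappa'$ and then $\kappa''$ small.
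\end{proof}

\subsection{Nonlinear estimates}
Consider
\begin{equation}\label{nl}
\pa_tR+v\cdot\nabla_xR=\cL R+\cQ(H,R)+Q(R,R)-\cR_0
\end{equation}
in the following two settings.

\smallskip\noindent
{\bf (P)} The planar case: $n=1$, $D=\pa_x$, $K=5$, $\varphi=\la x/t\ra$, $\beta=\frac14$, $\beta'=\frac12$. Here $H=\bar G$, $\cR_0=\cR$ and $R(T_0)=-\bar G(T_0)$. We put
\[
I=I_T=T_0^{-1/4}+\sup_{[T_0,T]}\|\la\psi,R\ra\|_{L^1}.
\]
{\bf (M)} The multidimensional case: $n=3$, the $D_i$ are unit differences, $K=3$, $\varphi=e^{-|x-x_0|/T}$ with $x_0$ arbitrary, $\beta=a-a'$, $\beta'=\frac34-a'$. Here $\cR_0=0$. We put $I_T=IT^a$, where
\[
I=T_0^2\Big\{|R(T_0)|_\infty+\sup_{T_0\le r\le T}\sup_{y,v}r^{-a}\|(WR)(T_0,\cdot,v)\|_{L^2(B(y,r))}\Big\}.
\]

We recall the local theory. By \eqref{nu}, $\int_t^{t+\tau}\nu\exp(-\int_s^{t+\tau}\tilde\nu)\,ds\le C_T\sqrt\tau$, uniformly in $v$. So by \eqref{bil}, Picard iteration solves \eqref{nl} for a short time, and the solution persists while $|R|_\infty$ is bounded. The norms $|D^\alpha R|_p$, $|\alpha|\le K$, remain finite, and their running suprema (with time weights) are continuous. The same argument with the weight $e^{(q'-\kappa t)|v|^2}$ gives uniqueness for \eqref{BE}. Applied to the scheme $(\pa_t+v\cdot\nabla)F^{j+1}+Q_-(F^j,F^{j+1})=Q_+(F^j,F^j)$, it gives nonnegativity.

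\begin{lemma}\label{non}
There is $\delta_1>0$ with the following property. Suppose that $T_0$ is large and that on $[T_0,T]$
\begin{equation}\label{boot}
|D^\alpha H|_\infty\le\delta_1t^{-\frac{1+|\alpha|}2}\ \ (|\alpha|\le K),\qquad|D^\alpha R|_\infty\le\delta_1t^{-\frac{1+|\alpha|}2}\ \ (|\alpha|\le K-2).
\end{equation}
Then in both settings, for $T_0\le t\le T$,
\begin{align}
|D^\alpha R(t)|_2^2+\int_t^{\min(2t,T)}\cD[D^\alpha R]\,ds&\le CI_T^2\,t^{-2\beta-|\alpha|},&&|\alpha|\le K,\label{out2}\\
|D^\alpha R(t)|_\infty&\le CI\,t^{-\beta'-|\alpha|/2},&&|\alpha|\le K-2.\label{outinf}
\end{align}
\end{lemma}

\begin{proof}
Let $|\alpha|=k$. Then $D^\alpha R$ solves \eqref{lin} with source $S^\alpha-D^\alpha\cR_0$, where $S^\alpha$ is a sum of terms $\cQ(\cdot,\cdot)$ given by the Leibniz rule. For differences, one factor in each term is translated. In each product of two factors $R$, one has order at most $K-2$. So \eqref{res}, \eqref{bil} and \eqref{boot} give
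\begin{equation}\label{S}
\la\psi,S^\alpha\ra=0,\qquad|\nu^{-1}S^\alpha|_p\le C\delta_1t^{-\frac12}|D^\alpha R|_p+C\sum_{|\alpha'|<k}t^{-\frac{1+k-|\alpha'|}2}|D^{\alpha'}R|_p .
\end{equation}
In setting (P), \eqref{res} also gives
\begin{equation}\label{res2}
|\pa_x^k\bar G|_2\le Ct^{-\frac12-\frac k2},\quad|\nu^{-1}\pa_x^k(I-\cP)\cR|_2\le Ct^{-\frac54-\frac k2},\quad|\nu^{-1}\pa_x^k\cP\cR|_2\le Ct^{-\frac74-\frac k2}\ln^2t .
\end{equation}
In both settings $T_0^{\beta+k/2}|D^\alpha R(T_0)|_2\le CI_T$. In (M) this follows by covering $\R^3$ with balls of radius $T$. Define
\begin{align*}
X_k&=\max_{|\alpha|=k}\sup_tt^{\beta+k/2}|D^\alpha R|_2,\\
Y_k^2&=\max_{|\alpha|=k}\sup_t\Big\{t^{2\beta+k}\cE[D^\alpha R]+\frac1t\int_{T_0}^ts^{2\beta+k+1}\cD[D^\alpha R]\,ds\Big\},\\
N_k&=I_T+\sum_{j<k}(X_j+Y_j)+(\delta_1+T_0^{-1/2})X_k .
\end{align*}
We use Lemma \ref{L2} with $\kappa=\frac14$ and $S_1=-\pa_x^k\cP\cR$ in (P), and with $\kappa=-\beta/2$ and $S_1=0$ in (M). The braces in \eqref{energy} are at most $Ct^{-2\beta-k-1}N_k^2$. We claim that $Y_k\le CN_k$.

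\emph{Case $k=0$ in {\rm(M)}.} Here $\cE'+c\cD\le(2\kappa/t+C/T)\cE+Ct^{4\kappa-1}N_0^2$. Gronwall's inequality gives $\cE\le Ct^{4\kappa}N_0^2=Ct^{-2\beta}N_0^2$.

\emph{Case $k=0$ in {\rm(P)}.} The coefficient of $g^2$ in \eqref{energy} is at most $t^{-1}(-\frac32+C\zeta^2)$, where $\zeta=\zeta(x/t)$ is a fixed smooth function with compact support. Splitting at the frequency $(\kappa't)^{-1/2}$ gives Nash's inequality in the form
\[
\|\zeta\mm\|^2\le C(\kappa't)^{-1/2}\|\zeta\mm\|_{L^1}^2+(1+\kappa't)\|\Lambda(\zeta\mm)\|^2 .
\]
Here $\|\zeta\mm\|_{L^1}\le C\|\la\psi,R\ra\|_{L^1}+t^{-9}|R|_2\le CN_0$ and $\|\Lambda(\zeta\mm)\|\le C\|\Lambda\mm\|+Ct^{-1}\|g\|$. Taking $\kappa'$ small and using \eqref{soft}, we get $\cE'+c\cD+\cE/t\le Ct^{-3/2}N_0^2$. So again $\cE\le Ct^{-2\beta}N_0^2$.

For every $k$, \eqref{energy} implies
\begin{equation}\label{tw}
(t^{2\beta+k+1}\cE)'+ct^{2\beta+k+1}\cD\le Ct^{2\beta+k}\cE+CN_k^2 .
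\end{equation}
For $k=0$, integration now gives $Y_0\le CN_0$. For $k\ge1$, write $D^\alpha=D_iD^{\alpha'}$ and insert \eqref{link} on the right of \eqref{tw}. The first term of \eqref{link} is absorbed. The other two have integral at most $Ct(X_{k-1}^2+Y_{k-1}^2)$ over $[T_0,t]$. This proves the claim.

Lemma \ref{Linf} with $p=2$ gives $X_k\le C(Y_k+N_k)\le CN_k$. For small $\delta_1$ and large $T_0$, induction on $k$ yields $X_k+Y_k\le CI_T$. This proves \eqref{out2}.

For \eqref{outinf} we use the scaled Sobolev inequality
\[
\|f\|_{L^2(y+[0,1]^n)}\le Ct^{-n/4}\sum_{|\alpha|\le2}t^{|\alpha|/2}\|D^\alpha f\|_{L^2(B(y,C\sqrt t))}.
\]
For differences, apply the discrete embedding $H^2\subset L^\infty$ on each lattice $z+\mathbb Z^3$ and integrate its square over $z\in[0,1]^3$. In (M) we use \eqref{out2} on $[T_0,t]$, that is, with $T=t$, and with $x_0=y$. In both settings we get $[D^\alpha R(t)]_\infty\le CIt^{-\beta'-|\alpha|/2}$ for $|\alpha|\le K-2$.

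Now apply Lemma \ref{Linf} with $p=\infty$. The data and $\cR_0$ contribute $CI$. By \eqref{S}, the terms $S^\alpha$ carry a factor $T_0^{-1/2}$ and are absorbed.
\end{proof}

\subsection{The planar $L^1$-estimate}

\begin{lemma}\label{L1}
In setting {\rm(P)} let $\phi=\la\psi,R\ra$. If \eqref{boot} holds and $\|\phi\|_{L^1}\le1$ on $[T_0,T]$, then $\|\phi\|_{L^1}\le CT_0^{-1/5}$ on $[T_0,T]$.
\end{lemma}

\begin{proof}
By uniqueness $R$ is invariant under rotations about the $v_1$-axis, so $\phi$ has three components. Write $f\in\cO_k$ if
\[
\int_t^{\min(2t,T)}\|f\|_{L^1}\,ds\le Ct^{\frac54-\frac k2}\ln t\qquad\text{for }T_0\le t\le T.
\]
If $f\in\cO_3$, a dyadic sum gives $\int_{T_0}^T\|f\|_{L^1}ds\le CT_0^{-1/5}$.

We have $I\le2$ and $\|f\|_{L^1}\le C\sqrt t\,\|\varphi f\|$. Put $R^\perp=(I-\cP)R$. Then \eqref{out2} gives, for $k\le5$,
\begin{equation}\label{orders}
\big\||\pa_x^kR|_*\big\|_{L^1}\le Ct^{\frac14-\frac k2},\qquad|\pa_x^kR|_*\ln t\in\cO_k,\qquad|\pa_x^kR^\perp|_*\in\cO_{k+1}.
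\end{equation}
For the last statement, $(I-\cP)(\chi\pa_x^kR)$ is controlled by $\cD[\pa_x^kR]$, the part with $1-\chi$ is $O(t^{-9})$, and $[\pa_x^k,\cP]$ contains derivatives of $\bar U$. By \eqref{outinf}, multiplication by $\pa_x^kR$ with $k\le3$ raises the index by $k+1$. So does multiplication by a derivative of order $k\ge1$ of $\bar U$ or $w$. Finally $\mathsf n$, $\mathsf n_x$, $(U^1\otimes\phi)_x$ and $\pa_x\la\Psi,\cR\ra$ lie in $\cO_3$, by Lemma \ref{profile}, \eqref{CE} and \eqref{res2}.

\emph{Step 1: reduction to a viscous system.} The conservation laws read
\begin{equation}\label{cons}
\phi_t+(\bA\phi+\mathsf j)_x=-\mathsf n,\qquad\mathsf j=\la v_1\psi,R^\perp\ra=\la\Psi,\cL R\ra .
\end{equation}
Express $\cL R$ by \eqref{nl}, and use \eqref{weak2}, \eqref{CE} and \eqref{orders}. With $\pi=\la\Psi,R\ra$ and the quadratic form $\mathsf q(\phi)=\la\Psi,Q(\cP R,\cP R)\ra$, we obtain
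\[
\phi_t+(\bA\phi)_x+\pi_{xt}=\big(\bB\phi_x+\mathsf q(\phi)\big)_x+\cO_3 .
\]
Up to $\cO_3$, we may evaluate $\bA,\bB,\mathsf q$ at $\mathsf U(w)$. Write $\phi=\sum z_kr_k(w)$, and note that
\[
(\pa_t+\lambda_k\pa_x)r_k(w)=(\lambda_k-w)w_xr_k'+O(t^{-3/2}).
\]
The main term vanishes for $k=1$. Hence, with coefficients smooth in $w$ and $b_{jj}=d_j$,
\[
\pa_tz_j+\pa_x(\lambda_jz_j)+l_j\pi_{xt}=\pa_x\Big\{\sum_kb_{jk}\pa_xz_k+\sum_{k\le m}c_{jkm}z_kz_m\Big\}+w_x\sum_{k=2,3}e_{jk}z_k+\cO_3 .
\]
Directly from \eqref{cons} and \eqref{orders} we also have
\begin{equation}\label{first}
\pa_x^i(\pa_tz_k+\lambda_k\pa_xz_k)\in\cO_{2+i},\qquad i=0,1 .
\end{equation}

\emph{Step 2: normal form.} Let
\[
y_j=z_j+l_j\pi_x+\sum_{k\ne j}\frac{b_{jk}\pa_xz_k+c_{jkk}z_k^2}{\lambda_k-\lambda_j}.
\]
Then $\|y_j-z_j\|_{L^1}\le Ct^{-1/4}$, and $\pa_x^i(y_j-z_j)\in\cO_{1+i}$ for $i\le2$. By \eqref{first}, the correction removes $\pi_{xt}$ and the terms with $b_{jk}$ and $c_{jkk}$, $k\ne j$. The quadratic terms containing $z_j$ act as a transport term. Thus
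\[
\pa_ty_j+\pa_x\big((\lambda_j+\tilde c_j)y_j-d_j\pa_xy_j\big)=O\big(w_x(|y_2|+|y_3|)+\Pi\big)+\cO_3,\qquad\Pi=\sum_{k\ne m}|y_k||\pa_xz_m|,
\]
where $\tilde c_j$ is linear in $z$. By \eqref{dpos} and Kato's inequality,
\begin{equation}\label{kato}
\pa_t|y_j|+\pa_x(\lambda_j|y_j|+J_j)\le Cw_x(|y_2|+|y_3|)+C\Pi+\cO_3,
\end{equation}
where $J_j=\tilde c_j|y_j|-d_j\pa_x|y_j|\in\cO_1$.

\emph{Step 3: $\Pi\in\cO_3$.} We have $\|y_k\|_{L^1}\le C$ and $w_x+|\pa_xz|\le C/t$. So the right side of \eqref{kato} is bounded in $L^1_{t,x}$ on each dyadic time interval. By \eqref{first}, $\pa_t|\pa_xz_m|+\pa_x(\lambda_m|\pa_xz_m|)\in\cO_3$. Also $\|\pa_xz_m\|_{L^1}\le Ct^{-1/4}$. For $k>m$ let
\[
\mathcal G=\iint_{x<x'}|y_k(x)||\pa_xz_m(x')|\,dxdx'\le Ct^{-1/4},
\]
and for $k<m$ integrate over $x>x'$ instead. Since $J_k\pa_xz_m\in\cO_3$, we find
\[
\mathcal G'+\int|\lambda_k-\lambda_m||y_k||\pa_xz_m|\,dx\le f(t),\qquad\int_t^{\min(2t,T)}f\,ds\le Ct^{-1/4}\ln t .
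\]
As $|\lambda_k-\lambda_m|\ge c$, this proves $\Pi\in\cO_3$.

\emph{Step 4: conclusion.} Let $E=e^{N(w_+-w)}\ge1$. For $j=2,3$,
\[
E_t+\lambda_jE_x\le-cNEw_x+C_Nt^{-3/2},
\]
while $t^{-3/2}y_j$ and $E_xJ_j$ lie in $\cO_3$. For a large fixed $N$, the negative term absorbs the first term on the right of \eqref{kato} in all three equations. Hence
\[
\frac d{dt}\int\big\{|y_1|+E(|y_2|+|y_3|)\big\}dx\le\|f\|_{L^1}\quad\text{for some }f\in\cO_3 .
\]
Since $\phi(T_0)=0$ and $\|y-z\|_{L^1}\le Ct^{-1/4}$, the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{s45}
In setting (P), $F_*=M+\bar G+R$ solves the Boltzmann equation with $F_*(T_0)=M_{\bar U(T_0)}$. For large $T_0$, the hypotheses of Lemma \ref{L1} hold strictly at $t=T_0$, and those on $H=\bar G$ hold for all time. As long as they hold, Lemmas \ref{L1} and \ref{non} give $I\le CT_0^{-1/5}$ and
\[
|\pa_x^kR|_\infty\le CT_0^{-1/5}t^{-\frac{1+k}2},\qquad k\le3 .
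\]
By continuity, $F_*$ is global and these bounds hold for all $t\ge T_0$. Now fix $T_0$ so large that $H=F_*-M$ satisfies \eqref{boot} in setting (M). Set $\Uin=\bar U(T_0,\cdot)$. It satisfies \eqref{tail} by Lemma \ref{profile}.

The function $F=F_*+R$ solves the Boltzmann equation exactly when $R$ solves \eqref{nl} in setting (M). Take $R(T_0)=R_0$. As $W(T_0)\le Ce^{q_0|v|^2}$, \eqref{data} gives $I\le C\delta$ on every bounded interval $[T_0,T']$ with $T'\le T_0+T$. Since $\beta'>\frac12$, for small $\delta_0$ the bound \eqref{outinf} improves \eqref{boot}. By continuity, the solution exists on $[T_0,T_0+T)$ and
\[
\|F(t)-F_*(t)\|_q\le C\delta t^{-\frac34+a'},\qquad\|F_*(t)-\mu(t)\|_q\le Ct^{-\frac12}.
\]
The second bound also uses \eqref{w} and \eqref{U1}. Finally $\|\mu(T_0+t)-\mu(t)\|_q\le C/(1+t)$. So $F^\ep(t,x,v)=F(T_0+t/\ep,x/\ep,v)$ satisfies \eqref{rate} and \eqref{stab}.\qed

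\section{Proof of the optimality}\label{s5}

\subsection{Proof of Theorem \ref{sharp}(1)}
Let $\psi_*=l_1\psi$ and $\Psi_*=l_1\Psi$, both taken at $U_-$. By \eqref{CE}, $\la\Psi_*,\cL_{U_-}E\ra=\la(v_1-w_-)\psi_*,E\ra$, and
\begin{equation}\label{Gamma}
\la\Psi_*,(\pa_t+v_1\pa_1)\mu\ra=t^{-1}\Gamma(x_1/t)\mathbf 1_{\rm fan},\qquad\Gamma(w_-)=-d_1(w_-)<0,
\end{equation}
with $\Gamma$ smooth. Write $T=t_1$ and $E=F-\mu$. Suppose $\|E\|_q\le\kappa T^{-1/2}$ on $[T,2T]$, with $\kappa\le1$. Let $x'=(x_2,x_3)$ and
\[
\zeta=\zeta_0\Big(\frac tT,\frac{x_1-w_-t}{\sqrt T},\frac{x'}T\Big),\qquad0\le\zeta_0\in C_c^\infty((1,2)\times\R^3),\quad\zeta_0(\tfrac32,0,0)>0 .
\]
Test the equation with $\zeta\psi_*-\pa_1\zeta\,\Psi_*$. Since $U^r$ solves the Euler system,
\begin{align*}
\iint_{\rm fan}\frac{\Gamma}t\,\pa_1\zeta={}&\iint\big\la E,\ \Psi_*(\pa_t+v\cdot\nabla)\pa_1\zeta-\psi_*(\pa_t+w_-\pa_1+v_2\pa_2+v_3\pa_3)\zeta\big\ra\\
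&+\iint\pa_1\zeta\,\big\la\Psi_*,\cQ(\mu-M_{U_-},E)+Q(E,E)\big\ra .
\end{align*}
The support of $\zeta$ has measure $O(T^{7/2})$, and $U^r-U_-=O(T^{-1/2})$ on it. So the right side is at most $C\kappa T^2$. Integrating in $x_1$, the left side is at least $cT^2-CT^{3/2}$. Hence $\kappa\ge c'>0$ for large $T$.\qed

\subsection{Proof of Theorem \ref{sharp}(2)}
The solution is planar by uniqueness, and we write $x=x_1$. By Duhamel's formula it has a Gaussian lower bound on bounded time intervals, so the local entropy identity holds. Let $\mathsf D=-\la\ln F,Q(F,F)\ra\ge0$. The inequality $(r-s)^2\le(r+s)(r-s)\ln(r/s)$ and the Cauchy--Schwarz inequality give
\begin{equation}\label{CS}
\la\zeta,Q(F,F)\ra^2\le4\mathsf D\,\la\zeta^2,(Q_++Q_-)(F,F)\ra .
\end{equation}

\emph{Step 1: entropy production in the fan.} Take a nonzero smooth $\zeta_0\ge0$, supported in the part of the fan where $1<t<2$ and $\Gamma<0$. Test the equation with $\zeta_0(t/S,x/S)\Psi_*$. By \eqref{Gamma} and \eqref{rate},
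\[
\iint\zeta_0(t/S,x/S)\la\Psi_*,Q(F,F)\ra\le-cS+C\sqrt S .
\]
With \eqref{CS} this gives
\begin{equation}\label{prod}
\int_S^{2S}\int_{\rm fan}\mathsf D\,dxdt\ge c\qquad\text{for all large }S.
\end{equation}

\emph{Step 2: a better weight.} In \eqref{W} replace $(q,q_0)$ by $(q/2,q)$, and $\ln^3t$ by $\ln^3(t/T_0)$. This does not affect \eqref{bil}, \eqref{nu} or Lemma \ref{Linf} for $p=\infty$. Now $W(T_0)\le e^{q|v|^2}$. Apply that lemma to $R=F-M$, with $S=Q(R,R)-(\pa_t+v_1\pa_x)M$. By \eqref{rate}, $X=\sup_{[T_0,T]}\sqrt t\,|R|_\infty$ satisfies $X\le C+CT_0^{-1/2}X^2$. By continuity $X\le C$ for all $T$, if $T_0$ is large. For $t\ge T_1=T_0^2$ we again have $W=W_1$ on the support of $\chi$.

\emph{Step 3: the entropy flux.} Let $t\ge T_1$. In the rest of this proof $\tilde M$ is the Maxwellian with the moments of $F$, and $\rho,u$ are its parameters. Put $G=F-\tilde M$ and $g=\chi G/\sqrt M$. Then $|G|_\infty+|\tilde M-M|_\infty\le Ct^{-1/2}$, and $\mathbf Pg=O(t^{-10})$. For any state $U$,
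\begin{equation}\label{LG}
\cL_UG=Q(F,F)-\cQ(\tilde M-M_U,G)-Q(G,G).
\end{equation}
Use \eqref{coer}, the pointwise form of \eqref{e}, \eqref{LG} with $U=\bar U$, and then \eqref{CS}. We get
\[
c_0|g|_\nu^2\le-\la\chi^2G/M,Q(F,F)\ra+Ct^{-3/2}\le Ct^{-1/2}\sqrt{\mathsf D}+Ct^{-3/2}.
\]
The last step uses $\int\nu W_1^{-3}M^{-2}dv\le C$, which holds because $\sigma>\frac23$.

Let $\mathcal J=-\rho\la v_1-u^1,F\ln F\ra$ and $h=F\ln(F/\tilde M)-G$. Then
\[
\mathcal J=\la\Xi,G\ra-\rho\la v_1-u^1,h\ra,\qquad\Xi=-\rho(v_1-u^1)\ln\tilde M .
\]
We have $0\le h\le G^2/\tilde M$ and $h\le C\la v\ra^2e^{-q|v|^2}$. Using the first bound for $|v|\le\ln t$ and the second elsewhere, we find $\int\la v\ra h\,dv\le Ct^{-1/2}|g|_\nu+Ct^{-10}$. Also $|G|_*\le C|g|_\nu+Ct^{-10}$.

The polynomial $\Xi$ depends smoothly on the state. Replace it by its value $\Xi^r$ at $U^r$, at the cost $Ct^{-1/2}|G|_*$. By Lemma \ref{inverse} and $\la\psi,G\ra=0$, we have $\la\Xi^r,G\ra=\la\tilde\Psi,\cL_{U^r}G\ra$ for a tame $\tilde\Psi(U^r,v)$. Now \eqref{LG} and \eqref{weak2} give
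\begin{equation}\label{flux}
|\mathcal J-\la\tilde\Psi,(\pa_t+v_1\pa_x)F\ra|\le Ct^{-\frac12}|g|_\nu+Ct^{-10}\le Ct^{-\frac34}\mathsf D^{\frac14}+Ct^{-\frac54}.
\end{equation}

\emph{Step 4: the entropy balance.} Since the wave is isentropic, there is a constant $s$ such that $\Sigma=-\la F,\ln F\ra-s\rho$ vanishes for $F=\mu$. Then $|\Sigma|\le Ct^{-1/2}$ by Step 3, and
\[
\Sigma_t+(u^1\Sigma+\mathcal J/\rho)_x=\mathsf D .
\]
Define the mass coordinate by $y_x=\rho$, $y_t=-\rho u^1$ and $y(0,0)=0$. The density is bounded above and below. Along a ray $x=\xi t$ in the fan, $dy/dt=-\rho c_s+O(\la t\ra^{-1/2})$. So $|y|\simeq t$ in the fan for large $t$.

Let $\zeta\ge0$ be a cutoff, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$, with $|\zeta'|\le C\zeta^{1/4}$. Evaluate $\zeta$ and $\zeta'$ at $y/L$. Then
\[
\frac d{dt}\int\zeta\Sigma\,dx=\int\zeta\mathsf D\,dx+\frac1L\int\zeta'\mathcal J\,dx .
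\]
Integrate over $0\le t\le L^2$. At $t=L^2$ we have $\int\zeta\Sigma\,dx\le C$. The flux term contributes $O(1)$ on $[0,T_1]$. For $t\ge T_1$ we use \eqref{flux}. Its error contributes at most $\frac12\iint\zeta\mathsf D+C$, because
\[
CL^{-1}|\zeta'|t^{-3/4}\mathsf D^{1/4}\le\tfrac12\zeta\mathsf D+CL^{-4/3}t^{-1}\mathbf 1_{\{|y|\le2L\}}.
\]
In the main term write $F=\mu+E$, and integrate the part with $E$ by parts. The derivatives of $\mu$ and $\tilde\Psi$ are $O(1/t)$ and supported in the fan, which meets the support of $\zeta'$ only for $t\simeq L$. They contribute $O(1)$, and so do the boundary terms. The derivatives of $\zeta'$ contribute at most $CL^{-1}\int_0^{L^2}t^{-1/2}dt\le C$. Altogether,
\[
\frac12\int_0^{L^2}\!\!\int\zeta\mathsf D\,dxdt\le C-\int\zeta\Sigma(0,x)\,dx\le C+C\int_{|x|\le CL}|\Uin-U_{\operatorname{sgn}x}|\,dx .
\]
Since $\zeta=1$ in the fan for $t\le cL$, the left side is at least $c\ln L$ by \eqref{prod}.\qed

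\subsection{Proof of Theorem \ref{sharp}(3)}
We place a focusing sound wave far to the right of the fan. We may assume $a\le1$. Fix $\frac14<b<\min\{a,\frac12\}$. Take $T$ large, then $L$ large depending on $T$, and let $x_0=(L^2,0,0)$. Here $o(1)$ refers to $L\to\infty$, and $M,\cL,\cP,V,c_s$ refer to $U_+$. Put $\cL^*\zeta=M^{-1}\cL(\zeta M)$.

\emph{Step 1: a test function.} We use the acoustic expansion of \cite{EP}. For $\omega\in\mathbb S^2$ let $s=\omega\cdot u_++c_s$ and $m=\omega\cdot v-s$. On the range of $\cP$, the symmetric operator $\cP m\cP$ has a one dimensional kernel. It is spanned by $\zeta_0M$, where $\zeta_0=\omega\cdot V+|V|^2/\sqrt{15}$. By Lemma \ref{inverse} we can solve
\[
\cL^*\zeta_1=-m\zeta_0,\qquad\cL^*\zeta_2=d\zeta_0-m\zeta_1 .
\]
The solvability conditions for the second equation are met by choosing $\cP(\zeta_1M)$ and
\[
d=-\la\zeta_1,\cL(\zeta_1M)\ra/\la\zeta_0^2,M\ra>0 .
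\]
By isotropy $d$ does not depend on $\omega$. Each $\zeta_j$ is a finite sum of tame functions with coefficients smooth in $\omega$. With $\omega=k/|k|$ and $0\ne f\in C_c^\infty(1,2)$, let
\[
Z_j=\int e^{ik\cdot(x-x_0)+(i|k|s-d|k|^2)(T-t)}f(\sqrt T|k|)(i|k|)^j\zeta_j\,dk,\qquad Z=Z_0+Z_1+Z_2 .
\]
Then $Z_3:=(\pa_t+v\cdot\nabla+\cL^*)Z$ is an integral of the same type, of order $|k|^3$. By stationary phase, for $\Phi\in C_c^\infty(\R^3\setminus\{0\})$ and $\tau\ge0$,
\[
\Big|\int e^{ik\cdot y+i\tau|k|}\Phi(k)\,dk\Big|\le C\la\tau\ra^{-1}\la|y|-\tau\ra^{-10}.
\]
So for $0\le t\le T$, $0\le j\le3$ and any $\kappa>0$,
\begin{equation}\label{Z}
|Z_j|\le C_\kappa e^{\kappa|v|^2}T^{-\frac{3+j}2}\Big\la\frac{T-t}{\sqrt T}\Big\ra^{-1}\Big\la\frac{|x-x_0+(T-t)u_+|-c_s(T-t)}{\sqrt T}\Big\ra^{-10}.
\end{equation}
In particular $\|Z_j\|_{L^2_x}\le C_\kappa e^{\kappa|v|^2}T^{-3/4-j/2}$. Replace the $Z_j$ by their real parts or by their imaginary parts. By Plancherel's theorem, one of these choices gives $\iint Z_0(0)^2M\ge cT^{-3/2}$.

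\emph{Step 2: the datum.} Let $F(0)=M_{\Uin+\phi_0}$, where
\[
\phi_0=T^{b+\frac34}\,\mathbf 1_{B(x_0,L)}\,\la\psi,Z_0(0)M\ra .
\]
By \eqref{Z}, $|\phi_0|\le CT^{b-5/4}$ and $\|\phi_0\|_{L^2(B(y,r))}\le CT^b\min\{1,r/T\}\le CT^{b-a}r^a$. So \eqref{data} holds for all radii if $T$ is large. Suppose that $F$ is a global solution satisfying \eqref{rate}.

Let $h=F\ln(F/M)-F+M$ and $\varphi=e^{-|x-x_0|/L}$. Then $0\le h\le C\la v\ra^2e^{-q|v|^2}$. The entropy inequality, with velocities split at $|v|=\sqrt L$, gives
\[
\frac d{dt}\iint\varphi h\le\frac1L\iint|v|\varphi h\le L^{-1/2}\iint\varphi h+o(1).
\]
Initially $\iint\varphi h\le CT^{2b}+o(1)$, by \eqref{tail}. Put $H=F-M$. Since $(\sqrt F-\sqrt M)^2\le h$, we get
\[
\int_{B(x_0,L)}\int e^{q|v|^2}H^2\,dvdx\le CT^{2b},\qquad0\le t\le T .
\]

\emph{Step 3: focusing.} As $Z_0$ is a collision invariant,
\[
\frac d{dt}\iint ZH=\iint Z_3H+\iint(Z_1+Z_2)Q(H,H).
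\]
The complement of $B(x_0,L)$ contributes $o(1)$ to each term. By \eqref{weak} and Schur's test, $|\la\zeta,Q(H,H)\ra|\le C\int e^{q|v|^2}H^2dv$ for tame $\zeta$. So by \eqref{Z}, the integral of the right side over $[0,T]$ is $O(T^{b-5/4}+T^{2b-3/2}\ln T)$. At $t=0$,
\[
\iint ZH=T^{b+\frac34}\iint Z_0(0)^2M+O(T^{b-\frac54})+o(1)\ge cT^{b-\frac34}.
\]
Hence $\iint ZH\ge cT^{b-3/4}$ at $t=T$ as well. But $\mu(T)=M$ on $B(x_0,L)$, and $\|Z(T)\|_{L^1_x}\le C_\kappa e^{\kappa|v|^2}$. So \eqref{rate} bounds this integral by $CT^{-1/2}+o(1)$. Since $b>\frac14$, this is a contradiction for large $T$.\qed

\section{Appendix}

\noindent{\bf Proof of Lemma \ref{weight}.}
A concave function with $\Phi(0)=0$ is subadditive. By conservation of energy,
\[
\Phi(|v|^2)+2c|v_*|^2\le\Phi(|v'|^2+|v_*'|^2)\le\Phi(|v'|^2)+\Phi(|v_*'|^2).
\]
Thus $W(v)\le e^{-2c|v_*|^2}W(v')W(v_*')$. Also $1\le e^{-2c|v_*|^2}W(v_*)$. This gives \eqref{WQ}. Since $\cK_UR=Q_+(M_U,R)+Q_+(R,M_U)-Q_-(R,M_U)$ and $WM_U\le Ce^{-c|v|^2}$, the same two inequalities give \eqref{WK}.\qed

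\medskip
\noindent{\bf Proof of Lemma \ref{inverse}.}
Let $\frac1{4\theta}<p<\frac1{2\theta}$ and $X=e^{-p|v|^2}L^\infty(\R^3)$. Identify $X$ with $L^\infty$ through the weight. By \eqref{WK} and \eqref{split}, $\nu_U^{-1}\cK_U$ is a norm limit of integral operators with bounded, compactly supported kernels. Such an operator maps $L^\infty$ to $L^2$ compactly and $L^2$ to $L^\infty$ boundedly, so its square is compact. Hence $(\nu_U^{-1}\cK_U)^2$ is compact, and $\cL_U:X\to\nu X$ is Fredholm of index zero.

By \eqref{coer}, its kernel is spanned by the five functions $\psi M_U$. So $\cL_U$ is an isomorphism between the subspaces of $X$ and $\nu X$ defined by $\la\psi,\cdot\ra=0$. These subspaces do not depend on $U$. By \eqref{WQ} the operator depends smoothly on $U$ near the given state, and hence so does its inverse. Since $p$ may be arbitrarily close to $\frac1{2\theta}$, the solution is $M_U$ times a tame function.\qed

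\end{document}
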